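\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cz}{\check\zeta}
\newcommand{\pp}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
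\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Boundary layers in the standing-shock limit:\\
stability criteria for Lax shocks of every index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the boundary layers obtained by cutting off a standing Lax $p$-shock at a distance $X\to\infty$ from its center. Zumbrun gave sufficient conditions for their stability when $p=1$ and left the case $p>1$ open. For every $p$, in every dimension, and for general boundary conditions, we reduce the low-frequency Evans function, uniformly in $X$, to a determinant built from the endstates and the tail of the profile. This gives conditions that are necessary and sufficient for uniform stability. For ideal gas dynamics we find the multi-dimensional inflow threshold in closed form. Outflow layers inherit one-dimensional stability from the shock at every amplitude, but are multi-dimensionally unstable for strong shocks whenever $1<\gamma<2$.
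\end{abstract}

\tableofcontents

\section{Introduction}

Let $\hat U(x)$, $x=x_1$, be a standing shock with endstates $U_\pm$ of a system with smooth coefficients
\begin{equation}\label{sys}
U_t+\sum_{j=1}^dF_j(U)_{x_j}=\sum_{j,k=1}^d(B_{jk}(U)U_{x_k})_{x_j},\qquad U\in\RR^n .
\end{equation}
Its restriction $\bar U^X$ to $\{x>-X\}$ is a boundary layer. We ask whether $\bar U^X$ is stable for large $X$.

Serre and Zumbrun \cite{SZ} used this limit to find unstable inflow layers in gas dynamics. Costanzino, Humpherys, Nguyen and Zumbrun \cite{CHNZ} analyzed it for one-dimensional isentropic flow. The general theory is due to Zumbrun \cite{Z}. He showed that the Evans function of $\bar U^X$ converges to the product of those of $\hat U$ and of the constant layer $U_-$. The product vanishes at the origin, so low frequencies need a separate analysis. For Lax $1$-shocks he carried this out by means of a modified Lopatinski determinant. For $p$-shocks with $p>1$, a case that includes all outflow layers, he obtained a necessary sign condition and left the remaining double limit open.

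Here we evaluate that limit. When $p>1$, waves travel back and forth between the shock and the boundary. Instability can then occur at frequencies of order $X^{-1}$ and $X^{-1/2}$, as well as at the exponentially small frequencies found in \cite{Z}.

\subsection{Equations and assumptions}

Put $A_j^\pm=dF_j(U_\pm)$. For $\vartheta\in\RR^d$ put $A^\pm(\vartheta)=\sum\vartheta_jA_j^\pm$ and $B^\pm(\vartheta)=\sum\vartheta_j\vartheta_kB_{jk}(U_\pm)$. We use the following features of the setting of \cite{Z}.

\medskip
(H1) There are coordinates $(w^I,w)\in\RR^{n-r}\times\RR^r$ in which $B_{jk}U_{x_k}=(0,b_{jk}w_{x_k})$. On the closure of the profile, $b_{11}$ and $\partial F_1^I/\partial w^I$ are invertible. Here $F_1^I$ denotes the first $n-r$ components of $F_1$.

(H2) The matrices $A_1^\pm$ are invertible. For $\vartheta\neq0$ the eigenvalues of $A^\pm(\vartheta)$ are real, semisimple and of constant multiplicity. Constant multiplicity may be replaced by the alternative hypothesis (H4$'$) of \cite{Z}.

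(H3) $\Re\operatorname{spec}(-iA^\pm(\vartheta)-B^\pm(\vartheta))\le-c|\vartheta|^2/(1+|\vartheta|^2)$ for some $c>0$.

(H4) $\hat U$ is a transversal Lax $p$-shock. Thus $A_1^-$ has $p-1$ negative eigenvalues and $A_1^+$ has $n-p$ positive ones. The linearized profile equation $w'=G^0(x)w$ has hyperbolic limits $G^0_\pm$. Its spaces of solutions decaying at $-\infty$ and at $+\infty$ together span all solutions, and meet exactly in $\CC\hat w'$ (see \cite{MaZ}).

\medskip
Write $\zeta=(\xi,\lambda)\in\RR^{d-1}\times\CC$ for the Fourier--Laplace frequency and $\rho=|\zeta|$. Let
\[
\HH=\{\zeta\ne0:\ \Re\lambda\ge0\},\qquad \Sp=\HH\cap\{\rho=1\}.
\]
In the linearized problem, let $f_j$ be the perturbation of the total flux $F_j-\sum_kB_{jk}U_{x_k}$, and let $f=f_1$. The eigenvalue equation is
\begin{equation}\label{flux}
f'=-\lambda U-\sum_{j\ge2}i\xi_jf_j .
\end{equation}
By (H1) it is equivalent to a system $Z'=G(x,\zeta)Z$ for $Z=(w,f)\in\CC^{r+n}$, with $G$ polynomial in $\zeta$. For $\zeta\in\HH$ the limits $G_\pm(\zeta)$ are hyperbolic, by (H3). Let $\EE^\pm(\zeta)$ consist of the values at $x=0$ of the solutions decaying at $\pm\infty$.

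We write the linearized boundary conditions as $Z(-X)\in\EE^0_X(\zeta)$. This subspace is assumed to be analytic in $\zeta$, real at $\zeta=0$, and of dimension complementary to that of $\EE^+$. It is also assumed to lie within $O(|\hat U(-X)-U_-|)$ of a limit $\EE^0(\zeta)$, locally uniformly in $\zeta$. The Dirichlet and mixed conditions of \cite{Z} are of this form.

At $\zeta=0$ let $\LL=\ker G_-$ be the space of constant solutions, and let $\FF$ be the stable subspace of $G_-$. Our last assumption is transversality of the constant layer.

\medskip
(H5) $\EE^0(0)\cap\FF=\{0\}$ and $\EE^0(0)+\FF+\LL=\CC^{r+n}$.

\medskip\noindent
This holds whenever the constant layer is uniformly Evans stable, since the stable subspace of $G_-(0,\lambda)$ tends, as $\lambda\downarrow0$, to the sum of $\FF$ and a subspace of $\LL$.

The fluxes $f$ of the elements of $\LL\cap(\EE^0(0)+\FF)$ form a space of dimension $p-1$, with a real basis $\cB$. This is the residual hyperbolic boundary condition of \cite{R,GMWZ5}. We also fix a real linear map $V:\CC^r\to\CC^n$ such that
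\begin{equation}\label{V}
Vw\ \text{ is the flux of some } l\in\LL \text{ with } (w,0)-l\in\EE^0(0)+\FF .
\end{equation}
It is unique modulo the span of $\cB$. Finally, set
\[
\eta=|\hat w'(-X)|,\qquad S_X=\hat w'(-X)/\eta .
\]
Let $\cS$ be the set of limit points of $S_X$ as $X\to\infty$. Let $\mu_*>0$ be the least real part of an unstable eigenvalue of $G^0_-$.

\subsection{The Evans condition}

For subspaces of complementary dimensions, $|\det(E,F)|$ is computed in orthonormal bases. We write $\gr T=\{(y,Ty)\}$. Let $\mathcal T_X(\zeta)$ be the solution operator of $Z'=GZ$ from $-X$ to $0$. We normalize the Evans function of $\bar U^X$ as
\[
D_X(\zeta)=|\det(\gr\mathcal T_X,\ \EE^0_X\times\EE^+)| .
\]
Its zeros are exactly the eigenvalues of the layer. The Evans function of the shock is $\cD=|\det(\EE^-,\EE^+)|$. That of the constant layer is $D_-=|\det(\EE^0,\FF^-)|$, where $\FF^-(\zeta)$ is the stable subspace of $G_-(\zeta)$.

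\begin{defi}
The layer $\bar U^X$ is \emph{unstable} if $D_X$ has a zero with $\Re\lambda>0$. The family $\bar U^X$ is \emph{uniformly stable of order} $\nu\in\{1,2\}$ if for each $R$ there are $c,X_0>0$ such that
\begin{equation}\label{unif}
D_X(\zeta)\ge c\,W_X(\zeta),\qquad W_X:=\eta+\rho\min(1,\rho X)^{\nu-1},
\end{equation}
for all $X\ge X_0$ and all $\zeta\in\HH$ with $\rho\le R$.
\end{defi}

Order $1$ is the best possible, since Theorem \ref{conv} gives $D_X\le C(\eta+\rho)$. We shall see that it is never attained when $p=n$ and $d\ge2$, which is the reason for allowing order $2$.

High frequencies present no new issue. They are excluded, uniformly in $X$, when the constant layer satisfies the rescaled high-frequency condition of \cite{GMWZ5}. This is the case for symmetric--dissipative systems with Dirichlet data; see \cite[Remarks 1.10]{Z}. Then \eqref{unif} gives, for every large $X$, the Evans condition used in the nonlinear stability theorems of \cite{GMWZ5,NZ}.

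\subsection{Main results}

\subsubsection{Convergence}

With $[\,\cdot\,]$ denoting the jump from $U_-$ to $U_+$, put
\[
\cA_\pm(\zeta)=\Big(\lambda+\sum_{j\ge2}i\xi_jA_j^\pm\Big)(A_1^\pm)^{-1},\qquad
J(\zeta)=\lambda[U]+\sum_{j\ge2}i\xi_j[F_j].
\]
For small $\zeta$, the matrix $G_\pm(\zeta)$ has $n$ small eigenvalues. Their invariant subspace is a graph over $f$. On it, by \eqref{flux},
\[
f'=H_\pm(\zeta)f,\qquad H_\pm=-\cA_\pm+O(\rho^2),
\]
with $H_\pm$ analytic. Write $H=H_-$. Let $\cR(\zeta)$ be a basis of the stable subspace of $H_+$. Let $\cR_+(\zeta)$ be a basis of the unstable subspace of $\cA_+$, extended by continuity to $\Re\lambda=0$. In inequalities these bases are taken orthonormal.

\begin{theo}\label{conv}
Assume (H1)--(H5), and fix $0<\theta<\mu_*$. On compact subsets of $\HH$, $D_X\to D_-\cD$ uniformly. Moreover, there are $C,\rho_0,X_0>0$ such that, for all $\zeta\in\HH$ with $\rho\le\rho_0$ and all $X\ge X_0$,
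\[
C^{-1}|\hat\Delta_X+E_X|\le D_X\le C|\hat\Delta_X+E_X|,\qquad |E_X|\le C(\rho+\eta)(\rho+e^{-\theta X}),
\]
where
\[
\hat\Delta_X(\zeta)=\frac{\det\big(e^{XH}\cB,\ \cR,\ J+\eta e^{XH}VS_X\big)}{\det(I+e^{XH^*}e^{XH})^{1/2}} .
\]
\end{theo}

The first assertion is that of \cite[Theorem 1.8]{Z}. The second is new, and requires no relation between $\rho$ and $X$.

\subsubsection{One-dimensional stability}

Let $d=1$, so that $\cR_+=R_+$ may be taken constant and real. Let $a_j$ and $\pi_j$ be the distinct eigenvalues and the eigenprojections of $A_1^-$. Let $R_-^{>}$ and $R_-^{<}$ be bases of its positive and negative eigenspaces. Define
\begin{gather*}
\Psi(z,t)=\det\Big(\exp\Big(-z(A_1^-)^{-1}-t\sum_ja_j^{-3}\pi_jB_{11}(U_-)\pi_j\Big)\cB,\ R_+,\ [U]\Big),\\
\Lambda_*=\sup\{\Re z:\ \Psi(z,t)=0\text{ for some }t\ge0\},\\
\delta(S)=\det(\cB,R_+,[U])\,\det(\cB,R_+,VS).
\end{gather*}

\begin{theo}\label{oned}
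Let $d=1$. Assume (H1)--(H5) and the two inviscid Lopatinski conditions
\begin{equation}\label{lop}
\det(R_-^>,\cB)\ne0,\qquad\det(R_-^<,R_+,[U])\ne0 .
\end{equation}
The family $\bar U^X$ is uniformly stable of order $1$ if and only if $D_-\cD\ne0$ on $\HH$, $\Lambda_*<0$, and $\delta>0$ on $\cS$.

If $\Lambda_*>0$, then $\bar U^X$ is unstable for all large $X$. If $\delta(S)<0$, then it is unstable for large $X$ along every sequence on which $S_X\to S$.
\end{theo}

The viscous parameter $t$ cannot be omitted, even for identity viscosity. Appendix \ref{example} gives an example in which all the conditions hold at $t=0$ and every large layer is unstable.

\subsubsection{Multi-dimensional stability}

There are three limiting determinants, corresponding to $\rho X\to0$, $\rho X\sim1$ and $\rho X\to\infty$:
\begin{gather*}
\Delta_0(\zeta,v)=\det(\cB,\cR_+,J+v),\qquad
\Delta_1(\zeta)=\det(e^{-\cA_-(\zeta)}\cB,\cR_+,J),\\
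\Delta_2(\cz,\cG)=\det\Big(\cG,\begin{pmatrix}\cB&0&0\\0&\cR_+(\cz)&J(\cz)\end{pmatrix}\Big).
\end{gather*}
Here $\cz\in\Sp$, and $\cG$ is an $n$-dimensional subspace of $\CC^n\times\CC^n$. Let $\cK$ be the compact set of all limits of
\[
\big(\zeta/\rho,\ \gr e^{XH(\zeta)}\big),\qquad \zeta\in\HH,\quad\rho\to0,\quad\rho X\to\infty .
\]
It depends only on the constant coefficients at $U_-$.

To describe its elements, let $\cz=(\xi,\lambda)\in\Sp$. If $ik$, with $k$ real, is an eigenvalue of $-\cA_-(\cz)$, then $\lambda=-ia(k,\xi)$ for an eigenvalue $a$ of $A^-(k,\xi)$. We call $k$ a \emph{hyperbolic root} if $a$ has locally constant multiplicity and $v:=\partial_ka\ne0$. We call it a \emph{fold} if $a$ is simple, $\partial_ka=0$ and $a'':=\partial_k^2a\ne0$. The direction $\cz$ is \emph{nonglancing} if all its roots $k_1,k_2,\dots$ are hyperbolic. It is \emph{nonresonant} if, in addition, the numbers $k_j-k_1$, $j\ge2$, are rationally independent.

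For a hyperbolic root let $\pi_j$ be the eigenprojection of $A^-(k_j,\xi)$ associated with $a$. Put
\[
\beta_j=A_1^-\pi_jB^-(k_j,\xi)\pi_j(A_1^-)^{-1}.
\]
For nonglancing $\cz$, define $\cG(\cz;\omega,t)$ as the direct sum, over the generalized eigenspaces $E$ of $-\cA_-(\cz)$, of the spaces
\begin{equation}\label{blocks}
\begin{array}{ll}
E\times\{0\}&\text{for a stable eigenvalue},\\
\{0\}\times E&\text{for an unstable eigenvalue},\\
\{(y,\ \omega_je^{-t\beta_j/|v_j|}y):y\in E\}&\text{for a root $k_j$ with }v_j>0,\\
\{(\omega_je^{-t\beta_j/|v_j|}y,\ y):y\in E\}&\text{for a root $k_j$ with }v_j<0 .
\end{array}
\end{equation}
In the bases displayed, $P(\cz;\omega,t):=\Delta_2(\cz,\cG(\cz;\omega,t))$ is a polynomial in $\omega=(\omega_j)$. Let $\mathbb T(\cz)$ be the closure of $\{(e^{ik_jL\sgn v_j})_j:L\in\RR\}$.

\begin{theo}\label{nec}
Assume (H1)--(H5). Each of the following implies that $\bar U^X$ is unstable for all large $X$. In case (i), $X$ is restricted to a sequence on which $S_X\to S$.
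\begin{enumerate}
\item[(i)] For some $\xi$, the function $\lambda\mapsto\Delta_0((\xi,\lambda),VS)$ has an isolated zero in $\Re\lambda>0$.
\item[(ii)] For some $\xi$, the function $\lambda\mapsto\Delta_1(\xi,\lambda)$ has an isolated zero in $\Re\lambda>0$.
\item[(iii)] For some nonglancing $\cz$, some $t\ge0$ and some $\omega^0\in\mathbb T(\cz)$, the function $z\mapsto P(\cz;(\omega_j^0e^{-z/|v_j|})_j,t)$ has an isolated zero in $\Re z>0$.
\item[(iv)] For some nonresonant $\cz$ and some $t\ge0$, the polynomial $P(\cz;\cdot,t)$ is nonzero at $0$ and has a zero in the open unit polydisc.
\end{enumerate}
\end{theo}

For order $2$ only, we need a further hypothesis.

\medskip
(N) As $x\to-\infty$, $\hat w'(x)\sim ce^{\mu_*x}S$ with $c>0$. Near each zero of $\Delta_0(\cdot,0)$ in $\Sp$, the spans of $\cR(\rho\cz)$ and $\cR_+(\cz)$ differ by $O(\rho)$.

\medskip\noindent
The second part holds if these zeros are nonglancing for $U_+$. For $p=n$ and the boundary conditions of \cite{Z}, all of (N) is automatic. Indeed $\cR_+$ is then empty. Also there are at least $r$ boundary conditions, so $G^0_+$ is stable, and by (H4) $G^0_-$ has exactly one unstable eigenvalue.

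\begin{theo}\label{iff}
Assume (H1)--(H5). Let $\nu=1$, or let $\nu=2$ and assume (N). Then $\bar U^X$ is uniformly stable of order $\nu$ if and only if the following four conditions hold.
\begin{enumerate}
\item[(S0)] $D_-\cD\ne0$ on $\HH$.
\item[(S1)] For some $c>0$, all $S\in\cS$, and all small $z\in\HH$ and $h>0$,
\[
|\Delta_1(z)+h\det(\cB,\cR_+(z),VS)|\ge c(h+|z|^\nu).
\]
\item[(S2)] $\Delta_1\ne0$ on $\HH$.
\item[(S3)] $\Delta_2\ne0$ on $\cK$.
\end{enumerate}
\end{theo}

For $\nu=1$, homogeneity and compactness show that (S1) is equivalent to
\begin{equation}\label{S1}
\det\big(\cB,\cR_+(\cz),sJ(\cz)+(1-s)VS\big)\ne0\qquad(\cz\in\Sp,\ 0\le s\le1,\ S\in\cS).
\end{equation}
If $p=n$ and $d\ge2$, this always fails at $s=1$, because $\det(\cB,J)$ is a linear form in $(i\xi,\lambda)$ with real coefficients.

If $p=1$, then $\cB$ is empty. Under constant multiplicity all roots are then hyperbolic with $v_j>0$, so (S2) and (S3) follow from \eqref{S1}. For Dirichlet data, $\Delta_0$ is the modified Lopatinski determinant of \cite{Z}. Theorems 1.15 and 1.16 of \cite{Z} thus correspond to the case $p=1$. Even there, we do not need Dirichlet data, simplicity of the zero, or convergence of $S_X$.

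\subsubsection{Verification}

Let $\cP$ be the set of pairs $(\cz,\cG(\cz;\omega,t))$ with $\cz$ nonglancing, all $|\omega_j|<1$, and $t\ge0$.

\begin{prop}\label{ver}
Suppose that every $\cz\in\Sp$ has at most one nonhyperbolic root, and that this root is a fold. Then $\cK\subset\overline\cP$.
\end{prop}

The hypothesis holds in gas dynamics. Under it, nonvanishing of $\Delta_2$ on $\overline\cP$ suffices for (S3). Conversely, Theorem \ref{nec}(iv) yields instability from a zero in $\cP$ over a nonresonant direction.

Consider now the Navier--Stokes equations of an ideal gas, with Dirichlet boundary conditions. Let $\gamma>1$ be the adiabatic index, $\alpha>0$ the longitudinal viscosity, and $\chi>0$ the heat conductivity divided by $c_v$. The transport coefficients are constant. Let $u$, $e$ and $c$ denote normal velocity, internal energy and sound speed. Let $M$ be the Mach number \emph{behind} the shock, so that $(\gamma-1)/(2\gamma)<M^2<1$.

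\begin{theo}\label{gas}
The stability assertions below assume that the shock is spectrally stable, that is, $\cD\neq0$ on $\HH$. The instability assertions are unconditional.

\emph{(a) Inflow ($p=1$).} Put
\[
\Theta=\gamma u_+-(\gamma-1)\Big(u_-+\frac\chi\alpha\lim_{x\to-\infty}\frac{\hat e'}{\hat u'}\Big).
\]
Let $\Theta_*=u_+-c_+$ if $d=1$, and $\Theta_*=0$ if $d\ge2$. The layers are uniformly stable of order $1$ if $\Theta>\Theta_*$. They are unstable for all large $X$ if $\Theta<\Theta_*$.

\emph{(b) Outflow ($p=n$), $d=1$.} The layers are uniformly stable of order $1$ for all $\gamma,\alpha,\chi$ and $M$.

\emph{(c) Outflow, $d\ge2$.} For all $\alpha$ and $\chi$, the layers are uniformly stable of order $2$ if $M^2\ge1/2$. They are unstable for all large $X$ if
\begin{equation}\label{quartic}
4M^4-(3\gamma+7)M^2+\gamma+1>0 .
\end{equation}
\end{theo}

In the strong-shock limit, the left side of \eqref{quartic} tends to $(2-\gamma)(\gamma+1)^2/(2\gamma^2)$. Hence strong outflow layers are unstable whenever $\gamma<2$. For $\gamma=7/5$, \eqref{quartic} holds as soon as the Mach number ahead of the shock exceeds $2.87$.

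\subsection{Discussion and open problems}

We borrow the conjugation lemma from M\'etivier and Zumbrun \cite{MZ1}, and the calculation producing $J$ from Zumbrun and Serre \cite{ZS}. The passage from rationally independent phases to a polydisc is modeled on the Hale--Silkowski criterion for difference equations \cite[Chapter 9]{HV}. Conditions on repeated reflections occur in Benoit's work on hyperbolic problems in a strip \cite{Be}. Viscous steady states on an interval are studied in \cite{MeZ}. The mechanism behind \eqref{quartic} is the advective--acoustic cycle, known in astrophysics from the work of Foglizzo and Tagger \cite{FT,F}. Here the cycle is closed by the residual boundary condition.

For ideal gas shocks with $d=1$, the hypothesis $\cD\ne0$ is proved for small amplitude in \cite{HuZ}. It is proved for sufficiently strong shocks in common gases in the preprint \cite{H}. For $d\ge2$ there is extensive numerical evidence \cite{HLZ}.

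Some questions remain open. Theorem \ref{iff} characterizes uniform stability; it does not decide whether individual layers are stable in marginal cases such as $\Lambda_*=0$. It allows glancing of any order, but we describe $\cK$ explicitly only up to folds. Finally, Proposition \ref{outcrit} gives an explicit scalar test for the outflow amplitudes between the two ranges of Theorem \ref{gas}(c), but we have no closed formula for the transition.

\section{Construction of the Evans function}

\subsection{Slow modes}

For some $c>0$,
\begin{equation}\label{gap}
H_\pm(\zeta)\text{ has no imaginary eigenvalue if $\zeta\neq0$ is small and }\Re\lambda\ge-c\rho^2 .
\end{equation}
Indeed, an eigenvalue $ik$ makes $\lambda$ an eigenvalue of $-iA^\pm(k,\xi)-B^\pm(k,\xi)$. Then $\rho\le C|(k,\xi)|$, and (H3) applies.

We use the following known fact \cite{MZ2,GMWZ6}; see also \cite[Propositions 2.2 and 2.4]{Z}. The stable subspace of $H_+(\rho\cz)$ has dimension $n-p$ and extends continuously to $(\cz,\rho)\in\Sp\times[0,\rho_0]$. At $\rho=0$ it is spanned by $\cR_+(\cz)$.

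Near any point $(\cz,0)$ we may write this subspace as a graph over its limit. This gives a choice of $\cR$ that is continuous up to $\rho=0$ and analytic in $\lambda$ for $\Re\lambda>0$.

\subsection{Conjugation to constant coefficients}

\begin{lem}\label{conj}
Let $0<\theta<\mu_*$. For small complex $\zeta$ and $x\le0$ there are matrices $T(x,\zeta)=T_\infty(\zeta)+O(e^{\theta x})$, analytic in $\zeta$ and bounded together with their inverses, with the following properties.

The substitution $Z=TY$, $Y=(y_u,y_s,y)$, transforms $Z'=GZ$ into
\[
Y'=\Lambda Y,\qquad\Lambda=\diag(\Lambda_u,\Lambda_s,H).
\]
Here $\Lambda_u(0)$ and $\Lambda_s(0)$ are the unstable and stable parts of $G^0_-$. At $\zeta=0$ one has $y=f$ for every $x$, and $T_\infty(0)(y_u,y_s,0)=(y_u+y_s,0)$.

The corresponding statement holds on $x\ge0$, with some positive rate of decay.
\end{lem}

\begin{proof}
We repeat the construction of \cite{MZ1} in order to check that $y=f$. Choose an analytic $T_\infty$ that block-diagonalizes $G_-$, using $f$ as the coordinate on the slow subspace. Then $T_\infty^{-1}GT_\infty=\Lambda+\Xi$, where $\Xi=O(e^{\theta'x})$ for any $\theta'\in(\theta,\mu_*)$. By \eqref{flux}, the last block row of $\Xi(x,0)$ vanishes.

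Increasing $\theta$ slightly, assume that $\ad\Lambda(0)$ has no eigenvalue of real part $\theta$. Let $\Pi$ be the spectral projection of $\ad\Lambda$ for real parts less than $\theta$. For large $x_0$, the equation
\[
\tilde T(x)=I+\int_{-\infty}^xe^{(x-s)\ad\Lambda}\,\Pi(\Xi\tilde T)(s)\,ds-\int_x^{-x_0}e^{(x-s)\ad\Lambda}(1-\Pi)(\Xi\tilde T)(s)\,ds
\]
is solved by contraction in $L^\infty(-\infty,-x_0)$. The solution is analytic in $\zeta$ and equals $I+O(e^{\theta x})$. It satisfies $\tilde T'=[\Lambda,\tilde T]+\Xi\tilde T$, and this equation continues it invertibly to $x=0$.

The operator $\ad\Lambda$ preserves the matrices whose last block row is zero. Hence the last block row of $\tilde T(x,0)$ is $(0,0,I)$. Take $T=T_\infty\tilde T$.
\end{proof}

\subsection{Behavior near zero}

The translational mode $(\hat w',0)$ equals $T(x,0)(e^{x\Lambda_u(0)}e_0,0,0)$ for some $e_0\ne0$. With $\eps:=e^{-\theta X}$, it follows that
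\begin{equation}\label{tail}
e^{-X\Lambda_u(0)}e_0=\eta S_X+O(\eta\eps),\qquad\eta\le C\eps .
\end{equation}
We call a basis \emph{regular} if its Gram matrix and the inverse of that matrix are uniformly bounded.

\begin{lem}\label{bases}
Let $\zeta\in\HH$ be small, $X$ large, and $\cR$ regular. In the coordinates $Y$, the spaces $\EE^0_X$ (at $x=-X$) and $\EE^+$ (at $x=0$) have regular bases
\[
\begin{pmatrix}I&0\\O(1)&O(1)\\-V+O(\rho+\eps)&\cB+O(\rho+\eps)\end{pmatrix},
\qquad
\begin{pmatrix}O(1)&O(1)&e_0+O(\rho)\\ I&0&0\\O(\rho)&\cR+O(\rho)&J+O(\rho^2)\end{pmatrix}.
\]
They are analytic in $\lambda$ wherever $\cR$ is.
\end{lem}

\begin{proof}
At $\zeta=0$ and $X=\infty$, the first basis exists by (H5) and the definitions of $\cB$ and $V$. The actual subspace is an analytic perturbation of size $O(\rho+\eps)$.

By Lemma \ref{conj} on $x\ge0$, the space $\EE^+$ is spanned by two groups of solutions. The fast ones are analytic in $\zeta$, decay at a fixed exponential rate, and have $f=O(\rho)$. The slow ones have $f(0)=\cR+O(\rho)$. Note also that $y=f+O(\rho)|Z|$.

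By (H4), at $\zeta=0$ the projection of the fast solutions onto $y_s$ is surjective, and its kernel is spanned by $(\hat w',0)$. This gives the first block of columns. It also gives one more analytic fast solution $Z^+$, equal to $(\hat w',0)$ at $\zeta=0$.

Compare $Z^+$ with $Z^-=T(e^{x\Lambda_u}e_0,0,0)$. At $\zeta=0$ both have $U=\hat U'$ and $f_j=(F_j(\hat U)-B_{j1}\hat U')'$. Integrating \eqref{flux} over the two half-lines gives
\[
f^+(0)-f^-(0)=J(\zeta)+O(\rho^2).
\]
Now $Z^+(0)-Z^-(0)=O(\rho)$, and $Z^-(0)$ has coordinates $(e_0,0,0)$. So $Z^+(0)$ has coordinates $(e_0+O(\rho),O(\rho),J+O(\rho^2))$.

Finally, subtract multiples of the first block of columns to remove the remaining $y_s$ entries. This preserves the stated error bounds.
\end{proof}

\section{Basic convergence result}

\begin{prop}\label{red}
For small $\zeta\in\HH$ and large $X$, $D_X$ is bounded above and below by constant multiples of $|\det(\gr e^{XH},Q_X)|$. Here the graph is given any regular basis, and
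\[
Q_X=\begin{pmatrix}\cB&0&-\eta VS_X\\0&\cR&J\end{pmatrix}
+(\rho+\eps)\,\big(O(1),\ O(1),\ O(\rho+\eta)\big).
\]
The errors are listed by blocks of columns. The matrix $Q_X$ is analytic in $\lambda$ wherever $\cR$ is.
\end{prop}

\begin{proof}
Passing to the coordinates $Y$ at the two endpoints, and to regular bases, changes $D_X$ by bounded factors. Let $(y_u,b)$ and $(c_s,c_+,c_1)$ be the coefficients in the two bases of Lemma \ref{bases}.

The graph of $e^{X\Lambda}$ is the orthogonal sum of three graphs, and $e^{-X\Lambda_u}$ and $e^{X\Lambda_s}$ tend to zero. So $D_X$ is comparable to the modulus of the determinant of the linear map that sends these coefficients to
\begin{equation}\label{resid}
y_u-e^{-X\Lambda_u}y_u(0),\qquad c_s-e^{X\Lambda_s}y_s(-X),\qquad \Pi^\perp\big(y(-X),y(0)\big).
\end{equation}
Here $Y(-X)$ and $Y(0)$ are the vectors with the given coefficients, and $\Pi^\perp$ is the orthogonal projection onto $(\gr e^{XH})^\perp$.

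In the first two expressions, the matrix of $(y_u,c_s)$ is $I+o(1)$. We take its Schur complement: that is, we set these two expressions to zero and solve for $(y_u,c_s)$.

The bound $|e^{-X\Lambda_u(\zeta)}|\le C\eps$ holds on a complex neighborhood of $0$. Cauchy's estimate therefore gives $e^{-X\Lambda_u(\zeta)}-e^{-X\Lambda_u(0)}=O(\rho\eps)$. Using \eqref{tail}, we find
\[
y_u=\big(\eta S_X+O((\rho+\eta)\eps)\big)c_1+O(\eps)(b,c_+),\qquad
c_s=O(\eta+\rho\eps)c_1+O(1)(b,c_+).
\]
Substitute these into the last rows of the two bases. The result is $(y(-X),y(0))=Q_X(b,c_+,c_1)$, with $Q_X$ as stated.
\end{proof}

The matrix $H$ has not been split into stable and unstable parts. For this reason the estimate remains uniform at glancing directions, where such a splitting degenerates.

\begin{proof}[Proof of Theorem \ref{conv}]
Use the orthonormal basis $\binom{I}{E}(I+E^*E)^{-1/2}$ of $\gr E$, where $E=e^{XH}$. The main part of $Q_X$ contributes $\pm\hat\Delta_X$. By multilinearity in the columns, the remainder is $O((\rho+\eta)(\rho+\eps))$.

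Near a point of $\HH$, the conjugation lemma again reduces $Z'=GZ$ on $x\le0$ to $Y'=G_-Y$, and $G_-$ is uniformly hyperbolic there. Hence $\gr\mathcal T_X\to\FF^-\times\EE^-$, and $D_X\to D_-\cD$.
\end{proof}

\section{Behavior near the origin}

\subsection{The limit set}

Consider a sequence defining an element $(\cz_0,\cG)$ of $\cK$. Put $L=\rho X$. Passing to a subsequence, let $t=\lim\rho^2X\in[0,\infty]$.

The matrix $\check H(\cz,\rho)=\rho^{-1}H(\rho\cz)$ is analytic. Near $(\cz_0,0)$ we block-diagonalize it analytically, according to the distinct eigenvalues of $-\cA_-(\cz_0)$. Since $XH=L\check H$, the space $\cG$ is the direct sum of the limits of the graphs of the blocks.

\begin{lem}\label{limit}
Blocks with a nonimaginary eigenvalue, and blocks of hyperbolic roots, contribute the spaces \eqref{blocks} with $|\omega_j|\le1$. If $t=\infty$, all $\omega_je^{-t\beta_j/|v_j|}$ are to be replaced by $0$.

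A fold, with nilpotent part $N_0$, contributes either $\ker N_0\times\ker N_0$ or the graph of $\omega(I+\sigma N_0)$, where $|\omega|=1$ and $a''\Im\sigma\ge0$. In the second case $t=0$. Moreover, $\omega(I+\sigma N_0)$ is then a limit of matrices whose graphs have the form \eqref{blocks}, with $t=0$ and $0<|\omega_j|<1$, for the two hyperbolic roots into which the fold splits at nearby directions.
\end{lem}

\begin{proof}
The case of a nonimaginary eigenvalue is clear.

\emph{Hyperbolic roots.} By the implicit function theorem and constant multiplicity, the block has the form $\mu_j(\cz)I+\rho C_j(\cz,\rho)$. Here $\mu_j$ is imaginary when $\Re\lambda=0$, and $\partial_\lambda\mu_j(\cz_0)=-1/v_j$. Hence $v_j\Re\mu_j\le0$ for nearby $\cz\in\Sp$.

To find $C_j=C_j(\cz_0,0)$, substitute the corresponding solutions
\[
U=(W_0+\rho W_1+\cdots)\,e^{\rho x(ik_j+\rho C_j+\cdots)}
\]
into the equation at $U_-$. The terms of order $\rho^2$ give
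\[
(\lambda+iA^-(k_j,\xi))W_1+A_1^-W_0C_j+B^-(k_j,\xi)W_0=0 .
\]
Apply $\pi_j$ and use $\pi_jA_1^-\pi_j=v_j\pi_j$. In the variable $f=A_1^-U$ this gives $C_j=-\beta_j/v_j$.

By (H3) and first-order perturbation theory, the spectrum of $\beta_j$ lies in the open right half-plane. The claim follows, with $\omega_j=\lim e^{L\mu_j\sgn v_j}$.

\emph{Folds.} The block is $2\times2$. Write it as $\bar\mu I+N$, with $N$ traceless, $N\to N_0\ne0$ and $N^2=\delta^2I$. The function $\delta^2$ is analytic. From $\lambda+ia(k,\xi)=0$ we get $\partial_\lambda\delta^2=-2i/a''$ at $(\cz_0,0)$.

When $\rho=0$ and $\Re\lambda$ is increased slightly, the eigenvalues $\bar\mu\pm\delta$ therefore lie on opposite sides of the imaginary axis. By \eqref{gap} and connectedness, the same holds at all nearby $(\cz,\rho)$ with $\rho>0$ and $\Re\check\lambda\ge-c\rho$. In that region we choose the sign of $\delta$ so that
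\begin{equation}\label{opp}
|\Re\bar\mu|<\Re\delta .
\end{equation}
With $\sigma=(1-e^{-2L\delta})/(2\delta)$ we have
\[
e^{\pm L(\bar\mu+N)}=e^{L(\delta\pm\bar\mu)}\big((1-\delta\sigma)I\pm\sigma N\big),
\]
where $|e^{L(\delta\pm\bar\mu)}|\ge1$ and $|1-\delta\sigma|\le1$.

If $\sigma\to\infty$, then unit vectors $(y_0,y_1)$ of the graph satisfy $Ny_0,Ny_1=O(1/|\sigma|)$. The limit is then $\ker N_0\times\ker N_0$.

Otherwise we may assume that $\sigma$ converges. From $e^{-2L\delta}=1-2\delta\sigma$ we get $L\Re\delta=O(|\delta|)\to0$. By \eqref{opp}, the limit is the graph of $\omega(I+\sigma N_0)$ with $|\omega|=1$.

Since $L\to\infty$, we also have $\delta^2/|\delta|^2\to-1$. So a real shift of $\check\lambda$ by $(a''/2+o(1))\Im\delta^2$ makes $\delta^2$ negative. By \eqref{opp}, this shift must leave the region $\Re\check\lambda\ge-c\rho$. Hence $a''\Im\delta^2\le-c'\rho$. It follows that
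\[
\rho L\le CL|\delta|\,\Re\delta\to0,\qquad \delta/|\delta|\to-i\sgn a'' .
\]
The first relation says that $t=0$. The second, together with $\Re(\delta\sigma)\ge0$, gives $a''\Im\sigma\ge0$.

For the last assertion we may assume $a''\Im\sigma>0$. Take $\rho=0$, and move $\lambda$ along the imaginary axis to the side on which the fold splits into two real roots. Then $N$ has eigenvalues $\pm i\epsilon$, $\epsilon>0$, and the corresponding $v$ has the sign of $\pm a''$. The eigenvalues of $\omega(I+\sigma N)$ have moduli $1\mp\epsilon\Im\sigma+O(\epsilon^2)$. This is less than $1$ when $v>0$ and greater than $1$ when $v<0$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ver}]
Apply Lemma \ref{limit}. The space $\ker N_0\times\ker N_0$ is the limit of the spaces \eqref{blocks} of the two split roots with $\omega_j=0$, for any $t$. All other blocks depend continuously on $\cz$, $\omega$ and $t$.
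\end{proof}

\subsection{Necessary conditions}

\begin{proof}[Proof of Theorem \ref{nec}]
In cases (i)--(iii) we rescale the last column of $Q_X$. The determinant of Proposition \ref{red} then converges locally uniformly to the given analytic function, up to sign, and Hurwitz's theorem gives a zero of $D_X$ with $\Re\lambda>0$.

(i) Put $\zeta=\eta\zeta'$ and divide the last column by $\eta$. Since $X\eta\to0$, we have $e^{XH}\to I$. The limit is $\pm\Delta_0(\zeta',VS)$.

(ii) Put $\zeta=\zeta'/X$ and multiply the last column by $X$. The limit is $\pm\Delta_1(\zeta')$.

(iii) By almost periodicity, the set of $L$ for which $(e^{ik_jL\sgn v_j})_j$ lies in a given neighborhood of $\omega^0$ has bounded gaps. So we can choose $L=L(X)\to\infty$, with $L=\sqrt{tX}+O(X^{1/4})$, along which these phases tend to $\omega^0$. Put
\begin{equation}\label{seq}
\zeta=X^{-1}\big(L\cz+(0,z)\big),
\end{equation}
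and multiply the last column by $X/L$. By the proof of Lemma \ref{limit}, the hyperbolic blocks of $XH$ are
\[
ik_jL-(z+t\beta_j)/v_j+o(1).
\]
For each block $H_j$, use the basis $(I,e^{XH_j})$ or $(e^{-XH_j},I)$ of its graph, following the pattern of \eqref{blocks}. These bases are analytic in $z$, and the limit is the stated function.

(iv) Let $z_*>0$ be the largest $z$ for which the closed polydisc with radii $e^{-z/|v_j|}$ contains a zero of $P$. We claim that some zero lies on the distinguished boundary of this polydisc. Otherwise, the maximum principle would bound $1/P$ on the smaller polydiscs uniformly as $z\downarrow z_*$, which is impossible.

For $|c|=1$, the map $(y_0,y_1)\mapsto(y_0,cy_1)$ shows that the zero set of $P$ is invariant under $\omega_j\mapsto c^{\sgn v_j}\omega_j$. By Kronecker's theorem and nonresonance, the rotations of $\mathbb T(\cz)$ by this action cover the whole torus. So (iii) holds at $z=z_*$ for some $\omega^0$. The zero is isolated because $P(\cz;0,t)\ne0$.
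\end{proof}

\subsection{Necessary and sufficient conditions}

\begin{proof}[Proof of Theorem \ref{iff}]
Uniform stability fails exactly when $D_X(\zeta)=o(W_X(\zeta))$ along some sequence with $X\to\infty$ and $\zeta\in\HH$ bounded. Call such a sequence \emph{bad}. Put $z=X\zeta$ and $h=X\eta$, so that $h\to0$. After passing to a subsequence, $S_X\to S$, $\zeta/\rho\to\cz$, and one of four cases occurs.

\emph{Case 1: $\zeta\to\zeta_0\ne0$.} By Theorem \ref{conv}, a bad sequence of this kind exists if and only if (S0) fails.

\emph{Case 2: $\zeta\to0$ and $|z|\to\infty$.} Here $\eta=o(\rho)$ and $W_X\sim\rho$. We may assume $\gr e^{XH}\to\cG$. By Proposition \ref{red}, the sequence is bad if and only if $\Delta_2(\cz,\cG)=0$. So a bad sequence of this kind exists if and only if (S3) fails.

\emph{Case 3: $z\to z_0\ne0$.} Here $W_X$ is comparable to $1/X$, and the sequence is bad if and only if $\Delta_1(z_0)=0$. So a bad sequence of this kind exists if and only if (S2) fails.

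\emph{Case 4: $z\to0$.} Here $XW_X=h+|z|^\nu$ and $XH=-\cA_-(z)+O(\rho|z|)$. Write $\Delta_*(z,h,S)$ for the expression inside the modulus in (S1). By Theorem \ref{conv}, $XD_X$ is comparable to the modulus of
\begin{equation}\label{four}
\Delta_*(z,h,S)+o(h)+O\big(|z|(\rho+\eps)\big)+O\big(|z|\,|\cR-\cR_+|\big).
\end{equation}
We claim that the sequence is bad if and only if $\Delta_*=o(h+|z|^\nu)$. For $\nu=1$ this is immediate.

For $\nu=2$, take $\theta>\mu_*/2$. Then $\eps^2=o(\eta)$ by (N), and so
\[
|z|(\rho+\eps)\le 2|z|^2/X+X\eps^2=o(h+|z|^2).
\]
If $\Delta_0(\cz,0)=0$, the last term of \eqref{four} is $O(\rho|z|)$ by (N), and the claim follows. Suppose that $\Delta_0(\cz,0)\ne0$. On a subsequence with $|z|=O(h)$, the last term is $o(h)$. On a subsequence with $h=o(|z|)$, both $XD_X$ and $|\Delta_*|$ are at least $c|z|$, so neither is $o(h+|z|^2)$. This proves the claim. Thus (S1) excludes bad sequences in Case 4.

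Conversely, suppose that (S1) fails. If $\nu=1$, take a zero $(\cz,s,S)$ of the determinant in \eqref{S1}. Choose $X\to\infty$ with $S_X\to S$, and $\zeta=\rho\cz$ with $\rho X\to0$ and $\rho/(\rho+\eta)\to s$. This sequence is bad.

If $\nu=2$, take $(z_j,h_j)\to0$ with $\Delta_*=o(h_j+|z_j|^2)$. The function $X\eta$ is continuous and positive and tends to $0$. So it takes the value $h_j$ at some $X_j\to\infty$, and the sequence $\zeta_j=z_j/X_j$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oned}]
At $\cz=\pm i$ the roots are $k_j=\mp1/a_j$. They are hyperbolic, with $v_j=a_j$ and $\beta_j=a_j^{-2}\pi_jB_{11}(U_-)\pi_j$. Write $P(\omega,t)=P(i;\omega,t)$. Then $\Psi(z,t)$ is a nonvanishing multiple of $P((e^{-z/|a_j|})_j,t)$. By \eqref{lop}, $P(0,t)$ is a nonzero constant.

Let $\Omega$ be the closure of $\{(e^{-z/|a_j|})_j:\Re z\ge0\}$. The subspaces occurring in $\cK$ are exactly the $\cG(i;\omega,t)$ with $\omega\in\Omega$ and $t\ge0$. Indeed, one inclusion follows from the proof of Lemma \ref{limit}, in which $\omega_j=\lim e^{-X\lambda/|a_j|}$. The other follows from \eqref{seq}. Hence (S2) and (S3) together say that $P\ne0$ on $\Omega\times[0,\infty)$.

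Suppose that this holds. Since $P(\omega,t)\to P(0,0)$ as $t\to\infty$, locally uniformly in $\omega$, compactness shows that $P\neq0$ for all $t\ge0$ and all $\omega$ in a neighborhood of $\Omega$. Thus $\Lambda_*<0$.

Suppose instead that $P((\omega_j^0e^{-z_0/|a_j|})_j,t)=0$, with $\omega^0\in\mathbb T(i)$ and $\Re z_0\ge0$. Apply Hurwitz's theorem to vertical translates of $z\mapsto P((e^{-z/|a_j|})_j,t)$. It gives zeros of $\Psi(\cdot,t)$ whose real parts tend to $\Re z_0$. Thus $\Lambda_*\ge0$.

Both factors of $\delta(S)$ are real, so \eqref{S1} is equivalent to $\delta>0$ on $\cS$. The first assertion now follows from Theorem \ref{iff}. The other two follow from Theorem \ref{nec}(iii) and (i).
\end{proof}

\section{Application to gas dynamics}

Hypotheses (H1)--(H4) hold for ideal gas shocks; see \cite{Z,MaZ}. For Dirichlet data, $D_-\ne0$ by \cite[Corollary 1.29]{GMWZ5}, which also gives (H5). In the direction of the flow, the speed decreases along the profile and the internal energy increases \cite{Gi}.

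We compute the determinants from the beginning. Our inflow formulas differ from those in Section 5 of the arXiv version of \cite{Z}, where the energy flux is written without its pressure term.

\subsection{The downstream state}

Orient the normal coordinate along the flow; for outflow this is a reflection. By Galilean and rotational invariance, take the tangential velocity of the profile to be zero, and treat $\xi\ge0$ as a scalar. Velocity components orthogonal to both the normal and $\xi$ decouple.

Scale the downstream state to have density $\varrho=1$ and $c=1$. Its velocity is then $M$. Put
\begin{gather*}
\Gamma=\gamma-1,\qquad m=1-M^2,\qquad\kappa=\frac{2m}{\gamma+1},\\
n_0=1-\gamma\kappa,\qquad n_1=M(2-\Gamma\kappa),\qquad n_2=M^2+\kappa .
\end{gather*}
Let $\pp$ denote pressure. The Rankine--Hugoniot relations give $[\pp]=\kappa=n_2[\varrho]$. The jump in total energy is $(1/\Gamma+M^2/2)[\varrho]-[\pp]$. Since the upstream pressure is positive,
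\begin{equation}\label{range}
\gamma\kappa<1,\qquad\Gamma\kappa<\Gamma/\gamma<2M^2 .
\end{equation}
In particular $n_0,n_1,n_2>0$.

We use the perturbation variables $(\pp,u,v,\varsigma)$, where $\varsigma=\pp-\varrho$. The linearized Euler equations are
\begin{equation}\label{euler}
\sigma\pp+u'+i\xi v=0,\quad\sigma u+\pp'=0,\quad\sigma v+i\xi\pp=0,\quad\sigma\varsigma=0,\qquad\sigma=\lambda+M\partial_x .
\end{equation}
A vector with mass, momentum and energy components $(j_0,j_1,j_2,j_3)$ has coordinates
\[
f_\pp=\Gamma(j_3-Mj_1+M^2j_0/2),\quad f_u=j_1-Mj_0,\quad f_v=j_2,\quad f_\varsigma=f_\pp-j_0 .
\]
Omitting the positive factor $[\varrho]$, we find
\[
J=\big((1-\Gamma\kappa)\lambda,\ -M\lambda,\ i\xi n_2,\ -\Gamma\kappa\lambda\big).
\]

Let $s=\sqrt{\lambda^2+m\xi^2}$, with $\Re s>0$ for $\Re\lambda>0$, extended by continuity. Let $q=s/\lambda$, so that $\Re q\ge0$. Vorticity and entropy modes of \eqref{euler} have exponent $\mu_0=-\lambda/M$. The acoustic modes are $r_\pm e^{\mu_\pm x}$, where
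\[
\mu_\pm=\frac{M\lambda\pm s}m,\qquad\sigma_\pm=\frac{\lambda\pm Ms}m,\qquad r_\pm=(\sigma_\pm,-\mu_\pm,-i\xi,0).
\]
The corresponding left eigenvectors, acting on fluxes, are $\ell_\pm f=m(\sigma_\pm f_\pp-\mu_\pm f_u-i\xi f_v)$. Direct calculation gives
\begin{equation}\label{lJ}
\ell_\pm A_1r_\pm=\mp2ms\sigma_\pm,\qquad\ell_\pm J=n_0\lambda^2\pm n_1\lambda s+n_2s^2 .
\end{equation}
For $\lambda\ne0$,
\begin{equation}\label{pos}
\Re(\ell_+J/\lambda)=\Re\big((n_0+n_2)\lambda+n_1s+n_2m\xi^2/\lambda\big)\ge0 .
\end{equation}
Equality forces $\lambda$ and $s$ to be imaginary. Then $q\ge0$, and $\ell_+J=\lambda^2(n_0+n_1q+n_2q^2)\ne0$. At $\lambda=0$ we have $\ell_+J=n_2s^2>0$. Thus $\ell_+J\ne0$ on $\HH$.

\subsection{Inflow}

\begin{proof}[Proof of Theorem \ref{gas}(a)]
Here $\FF=\{0\}$ and $\EE^0=\{w=0,\ f^I=0\}$. The $(u,e)$ block of $G^0_-$ has positive off-diagonal entries. Its eigenvalues are therefore real and distinct, and $S_X$ converges to an eigenvector $S$ with $S_u<0$.

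Regard $S$ as a state perturbation with zero mass flux. Then \eqref{V} gives $VS=A_1^-S$, which is a positive multiple of $B_{11}(U_-)S$. In conservative components, $VS$ is therefore a positive multiple of
\[
\big(0,\ -1,\ 0,\ -u_--\chi S_e/(\alpha S_u)\big).
\]
Also $\det(\cR_+,\cdot)$ is a nonzero multiple of $\ell_+$. So, after rescaling $h$, $\Delta_0(\zeta,hVS)$ is a nonzero multiple of
\begin{equation}\label{inflow}
\ell_+J+h(\Theta\lambda+\Theta_1s),\qquad\Theta_1=M\Theta+m .
\end{equation}
If $d=1$, then $s=\lambda$ and $\Theta+\Theta_1=(1+M)(\Theta+1-M)$. The assertion follows from Theorem \ref{oned}, with $\Lambda_*=-\infty$.

Let $d\ge2$ and $\Theta>0$. Then $\Re(\Theta+\Theta_1q)>0$. Together with \eqref{pos}, this gives \eqref{S1} for $\lambda\ne0$. At $\lambda=0$ both terms of \eqref{inflow} are positive. Since $p=1$, Theorem \ref{iff} gives stability.

Let $d\ge2$ and $\Theta<0$. By Theorem \ref{nec}(i) and homogeneity, it suffices to show that
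\[
F(\lambda)=-(\Theta\lambda+\Theta_1s)/\ell_+J,\qquad \xi=1,
\]
takes a positive value in $\Re\lambda>0$. If $\Theta_1<0$, take $\lambda>0$ small. If $\Theta_1\ge0$, consider $\lambda=i\tau$ with $0<\tau<\sqrt m$. There $\Im F$ has the sign of
\[
(\Theta_1n_1-\Theta n_2)s^2+\Theta n_0\tau^2 ,
\]
which changes sign exactly once. At that point $F=-\Theta/(n_1s)>0$. By continuity, $F$ takes a positive value on every line $\Re\lambda=\epsilon$ with $\epsilon>0$ small.
\end{proof}

For example, if $\chi=\gamma\alpha$, then $\gamma\hat e+\hat u^2/2$ is constant. In that case $\Theta=\gamma u_+>0$ at every amplitude.

\subsection{Outflow}

Now $\EE^0=\{w=0\}$. Let $\vartheta=\Gamma\pp+\varsigma$ be the relative perturbation of $e$. At the downstream state, the longitudinal fast modes satisfy
\[
\alpha u'=\Big(M-\frac1{\gamma M}\Big)u+\frac\vartheta\gamma,\qquad\chi\vartheta'=\Gamma u+M\vartheta .
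\]
This system is a saddle with positive off-diagonal entries. The mode growing toward the wall therefore has $\Gamma u=K\vartheta$ for some $K>0$. Since its exponent is positive, the first equation gives
\begin{equation}\label{K}
K(1-\gamma M^2)<\Gamma M .
\end{equation}
The fast shear modes also grow toward the wall. So the residual boundary condition is
\[
\ell(U):=u-K(\pp+\varsigma/\Gamma)=0 .
\]
The vector $S$ points from the downstream state along the profile, so $S_u>0>S_\vartheta$. Hence $\ell(S)>0$. By \eqref{V}, the constant state with flux $VS$ has the same value of $\ell$ as $S$.

The reflection changes the signs of both $A_1$ and $J$. Consequently, up to a common nonzero constant,
\begin{equation}\label{Phi}
\Delta_1=[\varrho]\,\det(e^{-\cA_-})\,\Phi,\qquad\det(\cB,VS)=\ell(S),\qquad\Phi(\zeta):=\ell(U(1)).
\end{equation}
Here $U$ solves \eqref{euler} with $A_1U(0)=J$. The function $\Phi$ is entire. We have $\ell(U(0))=\phi\lambda$, where
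\[
\phi=\frac{n_0+n_2+Kn_1}m+\frac{K\kappa}M .
\]
Expanding $U(0)$ in modes by \eqref{lJ}, we obtain
\begin{equation}\label{modes}
\Phi=c_+e^{\mu_+}+c_-e^{\mu_-}+c_0e^{\mu_0},\qquad c_\pm=\pm\frac{\lambda g(\pm q)}{2mq},\qquad c_0=\lambda b(q),
\end{equation}
where
\[
g(q)=\Big(K+\frac{M+q}{1+Mq}\Big)(n_0+n_1q+n_2q^2),\qquad
b(q)=\kappa\frac{1-q^2}{1-M^2q^2}+\frac{K\kappa}M .
\]
The two terms of $b$ are the contributions of vorticity and entropy. The value of $c_0$ comes from $c_++c_-+c_0=\phi\lambda$ and the first of the identities
\begin{align}
g(q)-g(-q)&=2mq\,(\phi-b(q)),\label{odd}\\
g(q)-mq\phi&=M(1+q^2-\Gamma\kappa)-\kappa(1-q^2)\frac{M+q}{1+Mq}+K\Big(n_0+n_2q^2-\frac{m\kappa q}M\Big).\label{even}
\end{align}
Both follow from $n_0+n_1q+n_2q^2=(1+Mq)(1+Mq-\Gamma\kappa)-\kappa(1-q^2)$.

For imaginary $\lambda$, the acoustic roots are hyperbolic when $0<q\le1$, and they form a fold when $q=0$. The convective root is always hyperbolic. Only the mode $\mu_+$ travels from the wall to the shock. For $0<q\le1$, \eqref{odd} gives
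\[
\cM(q):=\frac{|c_+|-|c_-|-|c_0|}{|\lambda|}=\min\Big\{\phi-2b(q),\ \frac{g(q)}{mq}-\phi\Big\}.
\]
This function extends continuously to $q=0$, with
\begin{equation}\label{M0}
\cM(0)=\phi-2b(0)=n_0-\Big(1+\frac KM\Big)\Big(\kappa-\frac{Mn_1}m\Big).
\end{equation}

\begin{prop}\label{outcrit}
Let $d\ge2$. The outflow layers are unstable for all large $X$ if $\min_{[0,1]}\cM<0$, or if $\Phi$ has a zero with $\Re\lambda>0$.

They are uniformly stable of order $2$ if $\cD\ne0$ on $\HH$, $\min_{[0,1]}\cM>0$, and $\Phi(\xi,i\tau)\ne0$ whenever $0<\tau^2\le m\xi^2$.
\end{prop}

\begin{proof}
\emph{Instability.} For $0<q\le1$, the polynomial $P(\cz;\omega,0)$ is a nonzero multiple of
\[
c_++\omega_+(c_-\omega_-+c_0\omega_0).
\]
Here $c_+\neq0$, and there is a zero in the open polydisc if $\cM(q)<0$. Since $\mu_\pm-\mu_0=\lambda(1\pm Mq)/(Mm)$, the direction is nonresonant when $Mq$ is irrational. Such $q$ are dense, so Theorem \ref{nec}(iv) applies. A zero of $\Phi$ with $\Re\lambda>0$ is covered by Theorem \ref{nec}(ii).

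\emph{Condition (S3).} A zero of $\Delta_2$ corresponds to a nonzero element of $\cG$ whose trace at the shock is a multiple $cJ$ of $J$, and whose trace at the wall satisfies $\ell=0$. We go through the cases of Lemma \ref{limit}.

Suppose that $\Re\mu_+>0$, or that $\omega_+=0$, or that the fold contributes $\ker N_0\times\ker N_0$. Then $c\,\ell_+J=0$, so $c=0$. The state at the wall is then a multiple of $r_+$. But
\[
-m\,\ell(r_+)=(K+M)\lambda+(1+KM)s\ne0 ,
\]
so there is no zero in these cases.

In the other cases the trace at the wall is a linear function of the trace at the shock, and we may take $c=1$. Vorticity and entropy modes are eigenvectors of $\beta_0$, because the viscous symbol does not couple velocity to $(\varrho,e)$. Both terms of $b(q)$ are nonnegative. So the convective contribution to $\ell$ has modulus at most $|\lambda|b(q)$.

For $q>0$, the acoustic contribution is $c_+/\omega_++c_-\omega_-$, with the damping factors absorbed in $\omega_\pm$. Its modulus is at least $|\lambda|(\cM(q)+b(q))$. By the last assertion of Lemma \ref{limit}, this bound persists at the fold. Since $\cM>0$, (S3) holds.

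\emph{Condition (S2).} For $\xi=0$ and $\Re\lambda\geq0$, the first term of \eqref{modes} dominates the others, because $\cM(1)>0$.

For $\xi>0$ there is no zero with $\lambda$ imaginary. This follows from $\cM>0$ when $\tau^2>m\xi^2$, from the hypothesis when $0<\tau^2\le m\xi^2$, and at $\tau=0$ from
\begin{equation}\label{zero}
\Phi(\xi,0)=(K+1/M)\,n_2\,\frac sm\sinh\frac sm>0 .
\end{equation}
Nor is there a zero $z\in\HH$ with $|z|$ large. Indeed, every limit of $(z/|z|,\gr e^{-\cA_-(z)})$ as $|z|\to\infty$ belongs to $\cK$, as one sees by taking $\zeta=z/X$ with $X$ sufficiently large. So (S3) excludes such zeros.

By the argument principle, the number of zeros in $\Re\lambda>0$ is independent of $\xi>0$. It is $0$ for large $\xi$, which proves (S2).

\emph{Condition (S1).} By \eqref{zero},
\[
\Phi=\phi\lambda+c\xi^2+O(|\lambda||\zeta|+|\zeta|^3),\qquad c>0 .
\]
Since $\phi>0$, $\ell(S)>0$ and $\Re\lambda\ge0$, the expression in (S1) is at least $c'(|\lambda|+\xi^2+h)$, by \eqref{Phi}. Theorem \ref{iff} now applies with $\nu=2$.
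\end{proof}

\begin{proof}[Proof of Theorem \ref{gas}(b)]
We have $\delta(S)>0$ because $\phi>0$ and $\ell(S)>0$. Condition \eqref{lop} holds because $c_+\ne0$. It therefore suffices to prove $\cM(1)>0$, which gives $\Lambda_*<0$. By \eqref{even}, $\cM(1)>0$ means that
\[
n_0+n_2+Kn_1>\frac{Km\kappa}M\qquad\text{and}\qquad n_1+K(n_0+n_2)>\frac{Km\kappa}M .
\]
Note that $n_0+n_2=1+M^2-\Gamma\kappa$.

Suppose first that $\gamma M^2\ge1$. Then \eqref{range} gives $m\kappa/M<mM$, $n_1>M$ and $n_0+n_2>m$. Both inequalities follow.

Suppose next that $\gamma M^2<1$. Then \eqref{range} gives $\gamma<3$, and so $\Gamma\kappa<\min(2/3,2M^2)$. Hence $2\Gamma\kappa<1+M^2$ and $\Gamma\kappa<2M/\sqrt3<4M/3<n_1$. Thus both $n_0+n_2$ and $n_1$ exceed $\Gamma\kappa$. On the other hand, writing $m=(1-\gamma M^2)+\Gamma M^2$ and using \eqref{K}, we get $Km\kappa/M<\Gamma\kappa(1+KM)$. Both inequalities follow again.
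\end{proof}

\begin{proof}[Proof of Theorem \ref{gas}(c)]
Condition \eqref{quartic} is equivalent to $\kappa-Mn_1/m>n_0$. Since $n_0>0$ and $K>0$, \eqref{M0} then gives $\cM(0)<0$. Proposition \ref{outcrit} yields instability.

Now let $M^2\ge1/2$. Then $m\le M^2$ and $\kappa\le1/(\gamma+1)$. So $n_0\ge\kappa$ and $1-\Gamma\kappa\ge2\kappa$. By \eqref{even},
\[
g(q)-mq\phi\ge(2M-1)\kappa>0\qquad(0\le q\le1).
\]
Also $(n_0+n_2)/m>2\kappa/M^2$ and $n_1/m>\kappa/M$. Therefore
\[
\phi>2\Big(\frac\kappa{M^2}+\frac{K\kappa}M\Big)\ge2b(q)>0\qquad\text{for all }q\in[0,1]\cup i\RR .
\]
In particular $\min\cM>0$.

Finally, let $\lambda=i\tau$ with $0<\tau^2<m\xi^2$. Then $q$ is imaginary and $s>0$. The numbers $c_\pm/\lambda$ are complex conjugates with sum $\phi-b$. Hence
\[
|\Phi|\ge|\tau|\big((\phi-b)\cosh(s/m)-b\big)\ge|\tau|(\phi-2b)>0 .
\]
This bound extends to $\tau^2=m\xi^2$ by continuity. Proposition \ref{outcrit} yields stability.
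\end{proof}

\appendix
\section{An instability created by viscous damping}\label{example}

Let $d=1$, $U=(v,u,q)$, $B_{11}=I$, and
\[
F_1(U)=\big(-3v+\psi(u)(1+q),\ u^2/2,\ 3q\big).
\]
Here $\psi$ is smooth, with $\psi=0$ near $1$ and $\psi=6$ near $-1$.

Take $\hat u=-\tanh(x/2)$ and $\hat q=0$. Let $\hat v$ be the bounded solution of $\hat v'=-3\hat v+\psi(\hat u)$; it vanishes near $-\infty$. This is a transversal Lax $2$-shock from $(0,1,0)$ to $(2,-1,0)$. At the boundary we impose $v_x=0$, and prescribe $u+2v$ and $q-\frac32v$. These conditions belong to the class considered in \cite{Z}.

The eigenvalue problem for the shock is triangular. Its diagonal consists of the linearized Burgers operator and two constant convection--diffusion operators. Hence $\cD\ne0$ on $\HH$. For the constant layer, the Neumann condition forces $v=0$, and then $u=q=0$. Hence $D_-\neq0$ on $\HH$. The same argument at $\lambda=0$ gives (H5).

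One finds
\[
\cB=(-3,-2,\tfrac92)^T,\quad R_+=(1,0,1)^T,\quad[U]=(2,-2,0)^T,\quad VS=(0,-1,0)^T ,
\]
and \eqref{lop} holds. The linear form $\det(\cB,R_+,\cdot)$ is proportional to $(4,-15,-4)$. The latter takes the values $38$ on $[U]$ and $15$ on $VS$, so $\delta(S)>0$.

Up to a nonvanishing factor,
\[
\Psi(z,t)=1+\tfrac32\,by+\tfrac23\,b^{14}y^2,\qquad y=e^{-2z/3},\quad b=e^{-2t/27}.
\]
At $t=0$ both roots satisfy $|y|^2=3/2$. So all zeros of $\Psi(\cdot,0)$ lie on the line $\Re z=-\frac34\log\frac32<0$.

At $b=4/5$, however, the polynomial is positive at $y=0$ and negative at $y=-1$. It therefore has a root with $|y|<1$, and $\Lambda_*>0$. By Theorem \ref{oned}, $\bar U^X$ is unstable for all large $X$. By \eqref{seq}, it has unstable eigenvalues with $\Re\lambda$ of order $X^{-1}$ and $\Im\lambda$ of order $X^{-1/2}$.

\end{document}
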